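\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Vh}{V^{\rm hard}_{(0,1)}}
\newcommand{\Vs}{V^{\rm soft}_{(0,\infty)}}

\begin{document}
\title[Fredholm determinants and $\tau$-functions at the edge]
{A direct derivation of the Fredholm determinant and $\tau$-function
expressions for edge gap probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Desrosiers and Forrester expressed the hard edge gap probability with
orthogonal symmetry, and two families of Painlev\'e $\tau$-functions, as
Fredholm determinants. We give a short proof of these results from the
definitions. For a Jacobi ensemble the determinant formula holds at finite
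matrix size, by inclusion--exclusion, and a variance estimate transfers its
limit to the Laguerre ensemble. The Painlev\'e equations at both edges, for
every value of the generating function parameter, follow from one
commutation relation.
\end{abstract}

\maketitle

\section{Introduction}

Exact formulas for gap probabilities in random matrix theory are of two
kinds. The older goes back to Gaudin \cite{Ga61}, who wrote the bulk gap
probability of the Gaussian orthogonal ensemble as the Fredholm determinant
of the even part of the sine kernel. The other, originating with Jimbo,
Miwa, M\^ori and Sato \cite{JMMS80}, presents such a probability as a
Painlev\'e $\tau$-function. In the bulk the two kinds match factor by
factor: the even and the odd part of the sine kernel each give a
$\tau$-function.

Desrosiers and Forrester \cite{DF06} found the same structure at the edges
of the spectrum. Let $\Vs$ and $\Vh$ be the integral operators, on the
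indicated intervals, with kernels
$$
V^{\rm soft}(x,y)=\Ai(x+y+s),\qquad
V^{\rm hard}(x,y)=\frac{\sqrt s}{2}J_a(\sqrt{sxy}).
$$
Here $s$ is real in the first case, while $s>0$ and $a>-1$ in the second.
In notation recalled below, their results are
\begin{align}
E_1^{\rm hard}\big(0;(0,s);\tfrac{a-1}{2}\big)&=\det(\I-\Vh),\label{m1}\\
\tau_{II}^\pm(s;0;\xi)&=\det(\I\mp\sqrt\xi\,\Vs),\label{m2}\\
\tau_V^\pm(\sqrt s;a;\xi)&=\det(\I\mp\sqrt\xi\,\Vh).\label{m3}
\end{align}
(The argument $\sqrt s$ in \eqref{m3} is as in \cite[Corollary 1]{DF06};
in Proposition 3 there it is misprinted as $s$.)

The proof in \cite{DF06} has three layers. First, the theory of superimposed
orthogonal ensembles \cite{FR01}, and the scaling limit of their correlation
kernels \cite{Fo00,BF03}, give the \emph{square} of $E_1^{\rm hard}$ as a
rank one perturbation of the Bessel kernel determinant. Second, an operator
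identity of the type found by Ferrari and Spohn \cite{FS05} extracts the
square root. Third, the link to Painlev\'e theory is supplied by the separate
Airy and Bessel analyses of Tracy and Widom \cite{TW94a,TW94b}, a further
differential system from \cite{Fo00}, and the Hamiltonian calculations of
\cite{FW02}. Krajenbrink \cite{Kr20} and Bothner \cite{Bo22} have since
evaluated such rank one perturbations for general Hankel operators. To obtain
\eqref{m1}--\eqref{m3} from those evaluations one still needs the first
layer, and a derivation of the Painlev\'e equations.

Our aim is to prove \eqref{m1}--\eqref{m3} without any of these results.
Section 2 recalls the soft edge definitions. In Section 3 we obtain
\eqref{m1} from the eigenvalue density, with no use of Pfaffians, orthogonal
polynomials or correlation kernels, and with no square root to extract.
In Section 4 a single calculation leads to both \eqref{m2} and \eqref{m3}.
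The tools we assume are Cauchy's determinant, the Wishart density and the
Fredholm series. All our kernels become bounded kernels on a finite measure
space once a weight is absorbed into the measure, so Hadamard's inequality
justifies termwise limits and derivatives in that series.

\section{Soft edge scaling}

The $\tau$-functions at the soft edge are built from the $\sigma$-form of
Painlev\'e II with parameter $\alpha=0$,
\begin{equation}\label{sII}
(H_{II}'')^2+4(H_{II}')^3+2H_{II}'(tH_{II}'-H_{II})-\tfrac1{16}=0 .
\end{equation}
Writing $h^\pm=H_{II}+t^2/8$, one sets
\begin{equation}\label{tII}
\tau_{II}^\pm(s;0;\xi)=\exp\Big(-\int_s^\infty h^\pm(t)\,dt\Big),\qquad
h^\pm(t)\mathop{\sim}_{t\to\infty}\pm\frac{\sqrt\xi}{2}\Ai(t).
\end{equation}
The solution meant in \cite{FW02,DF06} has the second description
\begin{equation}\label{qII}
\tau_{II}^\pm(s;0;\xi)=\exp\Big(-\frac12\int_s^\infty(t-s)q^2(t;\xi)\,dt
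\mp\frac12\int_s^\infty q(t;\xi)\,dt\Big)
\end{equation}
in terms of the transcendent of \cite{TW94a},
$$
q(s;\xi)=\big[(\I-\xi K^{\rm soft}_{(s,\infty)})^{-1}\sqrt\xi\Ai\big](s),
\qquad K^{\rm soft}(x,y)=\int_0^\infty\Ai(x+u)\Ai(y+u)\,du .
$$
We shall verify both descriptions for the determinant in \eqref{m2}, and
likewise at the hard edge. Thus their equivalence is not assumed, and no
uniqueness theorem for the boundary value problem is required. The parameter
$\xi$ may be any complex number. If the transcendents have poles, the
$\tau$-functions are understood by analytic continuation from the end at
which the boundary condition is imposed.

At $\xi=1$ the function $\tau_{II}^+$ is the limiting distribution of the
largest eigenvalue in the Gaussian orthogonal ensemble \cite{TW96,FW02}.
This case of \eqref{m2} is the formula proposed by Sasamoto \cite{Sa05} and
proved in \cite{FS05}.

\section{Hard edge scaling}

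Let $E_1(0;J;g;N)$ be the probability that $J$ contains none of $N$ points
with joint density proportional to $\prod_l g(x_l)\prod_{j<k}|x_k-x_j|$.
The hard edge gap probability is defined through the Laguerre weight on
$(0,\infty)$ by
\begin{equation}\label{def}
E_1^{\rm hard}\big(0;(0,s);\tfrac{a-1}2\big)=\lim_{N\to\infty}
E_1\big(0;(0,\tfrac{s}{4N});x^{(a-1)/2}e^{-x/2};N\big).
\end{equation}

The relevant $\sigma$-form is now that of Painlev\'e V, with parameters
$(\nu_0,\dots,\nu_3)=(0,\frac a2,\frac{a-1}2,-\frac12)$. For
$\sigma=\sigma(\zeta)$ it reads
\begin{multline}\label{sV}
(\zeta\sigma'')^2-\big(\sigma-\zeta\sigma'+2(\sigma')^2+(a-1)\sigma'\big)^2\\
+4\sigma'(\sigma'+\tfrac a2)(\sigma'+\tfrac{a-1}2)(\sigma'-\tfrac12)=0 .
\end{multline}
With
\begin{equation}\label{fV}
f^\pm(r)=\sigma(2r)-\frac{r^2}4+\frac{a-1}2\,r-\frac{a(a-1)}4
\end{equation}
(this is $r\tilde h_V^\pm$ in \cite{DF06}), one sets
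\begin{equation}\label{tV}
\tau_V^\pm(r;a;\xi)=\exp\int_0^r f^\pm(x)\frac{dx}{x},\qquad
f^\pm(r)\mathop{\sim}_{r\to0^+}\mp\frac{\sqrt\xi\,r^{a+1}}{2^{a+1}\Gamma(a+1)} .
\end{equation}
The solution meant is again the one given by a Tracy--Widom transcendent
\cite{TW94b,FW02},
\begin{equation}\label{qV}
\tau_V^\pm(\sqrt s;a;\xi)=\exp\Big(-\frac18\int_0^s\Big(\log\frac sx\Big)
\tilde q^2(x)\,dx\mp\frac14\int_0^s\frac{\tilde q(x)}{\sqrt x}\,dx\Big),
\end{equation}
where
$$
\tilde q(s)=\big[(\I-\xi K^{\rm hard}_{(0,s)})^{-1}\sqrt\xi J_a(\sqrt{\,\cdot\,})\big](s),
\qquad K^{\rm hard}(x,y)=\frac14\int_0^1J_a(\sqrt{xu})J_a(\sqrt{yu})\,du .
$$

The $\tau$-functions play no part in our proof of \eqref{m1}, which rests on
three lemmas. The first is known in substance from last passage percolation.
In the variables $-\log x_i$ its integrand is the density of a symmetrized
model of Baik and Rains \cite{BR01} (see \cite[\S2]{FiW19}). Fredholm
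determinants for the corresponding distribution were obtained by Nguyen and
Remenik \cite{NR17} for equal exponents, and by Bisi and Zygouras \cite{BZ17}
through symplectic Schur functions, in both cases with a view to the soft
edge. We give a direct proof, based on Chen's rule for splitting an iterated
integral \cite{Ch77}, and then observe that exponents in arithmetic
progression lead to the hard edge.

\begin{lemma}\label{L1}
For distinct positive numbers $\alpha_1,\dots,\alpha_N$ and $0\le u\le1$, put
$$
Z(u)=\int_{u<x_1<\dots<x_N<1}\det[x_i^{\alpha_k-1}]\,dx,\qquad
\gamma_{jk}=\frac{\alpha_j+\alpha_k}{\alpha_j-\alpha_k},\qquad
c_k=2\alpha_k\prod_{j\ne k}\gamma_{jk}.
$$
Then $Z(u)/Z(0)=\det(\I-W)$, where $W$ is the operator on $(0,1)$ with kernel
$$
W(x,y)=\sum_kc_ku^{\alpha_k}(xy)^{\alpha_k-1/2}.
$$
\end{lemma}

\begin{proof}
For $S\subset\{1,\dots,N\}$ let $Z_S$ be the integral $Z(0)$ formed from the
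exponents indexed by $S$, with $Z_\emptyset=1$. We need the classical
evaluation
\begin{equation}\label{schur}
Z_S=\prod_{k\in S}\alpha_k^{-1}\prod_{j,k\in S,\ j>k}\gamma_{jk}^{-1}.
\end{equation}
Expanding along the last row and scaling out $x_N$ gives
$(\sum_k\alpha_k)Z(0)=\sum_k(-1)^{N-k}Z_{\{k\}^c}$. So \eqref{schur} follows
by induction from $\sum_k\alpha_k=\sum_k\alpha_k\prod_{j\ne k}\gamma_{kj}$,
which is the residue theorem for $\prod_j(\omega+\alpha_j)/(\omega-\alpha_j)$.

For $0\le n\le N$ let $\chi_n$ be the indicator function on $(0,1)^N$ of
$$
u>x_1>\dots>x_n<x_{n+1}<\dots<x_N,
$$
so that $\chi_0$ describes the domain of $Z(u)$, and let $\chi_{N+1}=0$. Then
$\chi_0=\sum_{n=0}^N(-1)^n(\chi_n+\chi_{n+1})$, and $\chi_n+\chi_{n+1}$ is
almost everywhere the indicator of the product set
$\{u>x_1>\dots>x_n\}\times\{x_{n+1}<\dots<x_N\}$. In the $n$th term apply the
Laplace expansion along the first $n$ rows. The set of columns $S$ carries a
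factor $-1$ for each pair $j<k$ with $k\in S$, $j\notin S$, and its integral
is $(-1)^{\binom n2}Z_SZ_{S^c}\prod_{k\in S}u^{\alpha_k}$. By \eqref{schur},
$$
\frac{Z(u)}{Z(0)}=\sum_S(-1)^{|S|+\binom{|S|}2}
\prod_{k\in S}\Big(u^{\alpha_k}\prod_{j\notin S}\gamma_{jk}\Big)
=\sum_S(-1)^{|S|}\det\Big[\frac{c_ku^{\alpha_k}}{\alpha_j+\alpha_k}\Big]_{j,k\in S}.
$$
The second equality is Cauchy's formula
$\det[(\alpha_j+\alpha_k)^{-1}]=\prod_k(2\alpha_k)^{-1}\prod_{j<k}\gamma_{jk}^{-2}$.
The last sum is $\det[\delta_{jk}-c_ku^{\alpha_k}/(\alpha_j+\alpha_k)]$,
and this equals $\det(\I-W)$ because
$\int_0^1x^{\alpha_j+\alpha_k-1}dx=(\alpha_j+\alpha_k)^{-1}$.
\end{proof}

\begin{lemma}\label{L2}
Let $g$ be the Jacobi weight $x^{(a-1)/2}$ on $(0,1)$. If $4N^2u_N\to s$, then
$$
E_1(0;(0,u_N);g;N)\to\det(\I-\Vh).
$$
\end{lemma}

\begin{proof}
Take the exponents $\alpha_k=k+(a+1)/2$, now labelled by $k=0,\dots,N-1$.
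By Vandermonde's formula the probability is $Z(u_N)/Z(0)$, and the kernel in
Lemma \ref{L1} is
$$
W(x,y)=\sum_{k=0}^{N-1}\theta_{N,k}
\frac{(-1)^k(N^2u_N)^{\alpha_k}}{k!\,\Gamma(k+a+1)}(xy)^{k+a/2},\qquad
\theta_{N,k}=\frac{\Gamma(N+k+a+1)}{N^{2k+a+1}\,\Gamma(N-k)} .
$$
For fixed $k$ we have $\theta_{N,k}\to1$. Also
$\theta_{N,k}/\theta_{N,k-1}=(N+k+a)(N-k)/N^2\le(1+\frac a{2N})^2$, so the
$\theta_{N,k}$ are uniformly bounded. The power series of $J_a$ now shows that
$(xy)^{-a/2}W(x,y)\to(xy)^{-a/2}V^{\rm hard}(x,y)$ uniformly on $(0,1)^2$.
As $x^a\,dx$ is a finite measure on $(0,1)$, the determinants converge.
\end{proof}

The Jacobi and Laguerre ensembles are known to share their hard edge limit
\cite{BF03,HM12}. In our case this can be seen from a simple coupling. Let
$A$ and $B$ be independent positive definite real $N\times N$ matrices with
densities proportional to
$$
(\det A)^{(a-1)/2}e^{-{\rm Tr}A/2}\qquad\text{and}\qquad e^{-{\rm Tr}B/2}.
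$$
We use three textbook facts \cite[Ch.~3]{Mu82}. The eigenvalues of $A$ form
the Laguerre ensemble in \eqref{def}. The matrix $B$ is distributed as $X^TX$,
with $X$ an $(N+1)\times N$ matrix of independent standard Gaussians. Finally,
the eigenvalues of $M=C^{-1/2}AC^{-1/2}$, where $C=A+B$, form the Jacobi
ensemble of Lemma \ref{L2}. (The Jacobian of $(M,C)\mapsto(A,B)$ depends only
on $C$, so $M$ has density proportional to $(\det M)^{(a-1)/2}$ on $0<M<\I$.)
The next lemma says that at the hard edge $B$ may be replaced by its mean.

\begin{lemma}\label{L3}
For $u>0$ let $\eta$ be the operator norm of
$$
u\,(A+u\I)^{-1/2}\Big(\frac B{N+1}-\I\Big)(A+u\I)^{-1/2}.
$$
Then $\E\,\eta^2\le(4Nu+8)/(N+1)$.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the eigenvalues of $A$, and put $b_i=u/(\lambda_i+u)$ and
$T=\sum_ib_i$. In any orthonormal basis the entries of $B/(N+1)-\I$ have mean
square at most $2/(N+1)$. Conditioning on $A$, and computing the
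Hilbert--Schmidt norm in its eigenbasis, we get $\E\,\eta^2\le2\,\E T^2/(N+1)$.

Let $\rho$ be the density of $\lambda_1<\dots<\lambda_N$. The integral of
$\sum_i\partial_{\lambda_i}\big((1-b_i)\rho\big)$ is zero, since $\rho$
vanishes when two eigenvalues meet and $(1-b_1)\rho$ vanishes at
$\lambda_1=0$. Carrying out the differentiations, using
$(b_j-b_i)/(\lambda_i-\lambda_j)=b_ib_j/u$, and multiplying by $2u$ gives
$$
\E\Big[T^2+\sum_ib_i^2+(a-1)T\Big]=u\,\E[N-T].
$$
Hence $\E[T^2-2T]\le Nu$. Since $T^2\le2(T^2-2T)+4$, we obtain
$\E T^2\le2Nu+4$.
\end{proof}

\begin{prop}\label{P1}
For all $a>-1$ and $s>0$ the limit \eqref{def} exists, and \eqref{m1} holds.
\end{prop}

\begin{proof}
Write $F(s)=\det(\I-\Vh)$, $u=s/(4N)$ and $E_N(s)=\Pr(A>u\I)$. The event
$A>uB/(N+1)$ is the same as $M>\frac{u}{N+1+u}\I$, so by Lemma \ref{L2} its
probability tends to $F(s)$. Fix $0<\delta<1$ and put
$\mu=(1+\delta)/(1-\delta)$. By Lemma \ref{L3}, with probability tending to
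one we have $\eta\le\delta$, that is,
$$
u\I-\delta(A+u\I)\le\frac{uB}{N+1}\le u\I+\delta(A+u\I).
$$
When this holds,
$$
A>\mu u\I\quad\Longrightarrow\quad A>\frac{uB}{N+1}
\quad\Longrightarrow\quad A>\mu^{-1}u\I .
$$
Therefore $\limsup E_N(\mu s)\le F(s)\le\liminf E_N(s/\mu)$ for every $s>0$.
It follows that all limit points of $E_N(s)$ lie between $F(\mu s)$ and
$F(s/\mu)$. Now let $\mu\to1$ and use the continuity of $F$.
\end{proof}

\section{Generating function generalization}

We treat \eqref{m2} and \eqref{m3} together. Put $z=\pm\sqrt\xi$, which we may
suppose nonzero, and choose data according to the table
$$
\begin{array}{c|cccc}
&\phi(t)&\kappa&U(t)&m(x)\\ \hline
\text{soft}&z\Ai(t)&0&t&x\\
\text{hard}&ze^{-t}J_a(e^{-t})&1&a^2-1-e^{-2t}&\frac12(e^{2x}-1)
\end{array}
$$
In both cases $m(0)=0$ and
\begin{equation}\label{data}
\phi''+2\kappa\phi'=U\phi,\qquad m'=1+2\kappa m,\qquad
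U(t+y)-U(t)=m(y)U'(t+y).
\end{equation}
Let $H$ be the operator on $(0,\infty)$ with kernel $\phi(x+y+t)$, and write
$\phi_t(x)=\phi(x+t)$ and $D(t)=\det(\I-H)$. At the soft edge $D(s)$ is the
determinant in \eqref{m2}. At the hard edge the substitution
$x\mapsto e^{-2x}$ shows that $D(t)$ is the determinant in \eqref{m3}, with
$\sqrt s=e^{-t}$.

The Fredholm series shows that $D$ is entire, so by analytic continuation it
suffices to consider large $t$. We may then assume that $H$ has norm less than
one on the bounded continuous functions on $[0,\infty)$. It maps them into a
class $\mathcal C$, which also contains $\phi_t$. At the soft edge
$\mathcal C$ consists of the smooth functions all of whose derivatives
decrease rapidly. At the hard edge it consists of the functions
$e^{-(a+1)x}g(e^{-2x})$ with $g$ entire.

The following commutation relation is classical in the study of the
eigenvalues of $H$ \cite{Sl64,TW94a,TW94b}; see also \cite{Bl07}. We use it
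here to close a system of differential equations.

\begin{lemma}\label{L4}
The operator
$$
L=\partial_x\,m\,\partial_x-m\,U(x+t)
=m\big(\partial_x^2+2\kappa\partial_x-U(x+t)\big)+\partial_x
$$
preserves $\mathcal C$, commutes with $H$ on $\mathcal C$, and satisfies
$L\phi_t=\phi_t'$.
\end{lemma}

\begin{proof}
The first claim is clear at the soft edge. At the hard edge it holds because
$\partial_x^2+2\partial_x-(a^2-1)$ annihilates $e^{-(a+1)x}$. By \eqref{data},
$$
L_x\,\phi(x+y+t)=m(x)m(y)\,(U'\phi)(x+y+t)+\phi'(x+y+t).
$$
Setting $y=0$ gives the last claim. The right side is symmetric in $x$ and
$y$, so it also equals $L_y\,\phi(x+y+t)$. Two integrations by parts now give
$LH=HL$, since for $f_1,f_2\in\mathcal C$ the boundary term
$m(f_1'f_2-f_1f_2')$ vanishes at $0$ and at $\infty$. (At the hard edge it is
$O(e^{-2(a+1)x})$.)
\end{proof}

As in the linearization of Painlev\'e II by Ablowitz and Segur \cite{AS77},
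define $Q$ and $P$ by
\begin{equation}\label{QP}
Q=\phi_t+HP,\qquad P=HQ,
\end{equation}
so that $Q=(\I-H^2)^{-1}\phi_t$. These equations show that $Q$ and $P$ belong
to $\mathcal C$ and are smooth in $(x,t)$. Let $q(t)$ and $p(t)$ be their
values at $x=0$, and let a dot denote $\partial_t$. The first two identities
below hold for general Hankel operators; compare \cite{TW94a,FS05,Kr20,Bo22}.

\begin{lemma}\label{L5}
We have
\begin{equation}\label{sys}
\frac{\dot D}{D}=\frac{q+p}2,\qquad \dot p=-q^2,\qquad
\ddot q+2\kappa(\dot q+pq)=Uq+2q^3 .
\end{equation}
As $t\to\infty$, moreover, $D\to1$, $q\sim\phi(t)$, $p=o(\phi(t))$ and
$\dot q=O(\|\phi_t'\|_\infty+|\phi(t)|)$.
\end{lemma}

\begin{proof}
After a translation, $H$ is the fixed kernel $\phi(x+y)$ on $(t/2,\infty)$.
The logarithmic derivative of a Fredholm determinant with respect to the
lower endpoint is the diagonal value of the resolvent kernel at that endpoint,
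as one sees by differentiating the Fredholm series. Here that value is
$[(\I-H)^{-1}\phi_t](0)=q+p$, which proves the first identity.

Let a prime denote $\partial_x$. Apply to \eqref{QP} first
$\partial_t-\partial_x$, and then $\partial_x$ together with the integration
by parts $(Hf)'=-f(0)\phi_t-Hf'$. This gives
\begin{align}
\dot Q&=Q'+H\dot P,& \dot P&=P'+H\dot Q,\label{d1}\\
Q'+HP'&=\phi_t'-p\phi_t,& P'+HQ'&=-q\phi_t .\notag
\end{align}
Hence $(\I-H^2)\dot P=-q\phi_t$ and $(\I-H^2)\dot Q=\phi_t'-p\phi_t$.
Lemma \ref{L4} shows that $(\I-H^2)LQ=\phi_t'$, so
\begin{equation}\label{d2}
\dot P=-qQ,\qquad \dot Q=LQ-pQ .
\end{equation}
The first of these at $x=0$ is $\dot p=-q^2$. Substituting \eqref{d2} in
\eqref{d1}, and using $HLQ=LP$, we find
$$
Q'=\dot Q+qP,\qquad P'+LP=pP-qQ .
$$
Since $(Lf)(0)=f'(0)$, it follows that
$$
n:=Q'(0)=\dot q+pq,\qquad 2P'(0)=p^2-q^2,\qquad Q''(0)=\dot n+qP'(0).
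$$
On the other hand, the $x$-derivative at $0$ of the second equation in
\eqref{d2} is
$$
\dot n=2Q''(0)+2\kappa n-Uq-pn .
$$
Inserting the three values gives the last identity in \eqref{sys}.

The asymptotics follow from \eqref{QP} and the formula for $(\I-H^2)\dot Q$,
because $\|H\|\to0$ and $\|\phi_t\|_\infty=|\phi(t)|$ for large $t$. The limit
$D\to1$ is read off from the Fredholm series.
\end{proof}

It remains to rewrite \eqref{sys} in the standard forms. The first integrals
that appear are those of \cite{TW94a,TW94b}, and the resulting
$\sigma$-equations are those of \cite{FW02}.

\begin{prop}\label{P2}
The soft edge identity \eqref{m2} holds.
\end{prop}

\begin{proof}
A translation by $t$ turns $H^2$ into $\xi K^{\rm soft}_{(t,\infty)}$, so
$q(t)=\pm q(t;\xi)$. Integrating the first two identities in \eqref{sys}
shows that $D(s)$ is the right side of \eqref{qII}. It also has the form
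\eqref{tII}, with $h^\pm=(q+p)/2\sim\frac z2\Ai(t)$.

To check \eqref{sII}, note that $\ddot q=tq+2q^3$. Consequently
$p=\dot q^2-tq^2-q^4$, as both sides have derivative $-q^2$ and vanish at
infinity. With $y=\dot q-q^2-t/2$, the function $H_{II}=(q+p)/2-t^2/8$
therefore satisfies
$$
2H_{II}=q+y(y+2q^2+t),\qquad \dot H_{II}=\tfrac12y,\qquad
\ddot H_{II}=-qy-\tfrac14 .
$$
The left side of \eqref{sII} is then
$\frac12y\,(2q^2y+q+y^2+ty-2H_{II})=0$.
\end{proof}

\begin{prop}\label{P3}
The hard edge identity \eqref{m3} holds for all $a>-1$.
\end{prop}

\begin{proof}
Put $r=e^{-t}=\sqrt s$, let a prime now denote $d/dr$, and set $w=q/r$,
$v=rw'$ and $f=r(\log D)'$. Then \eqref{sys} becomes
\begin{equation}\label{sysr}
f=-\tfrac12(rw+p),\qquad p'=rw^2,\qquad rv'=(a^2-r^2-2p)w+2r^2w^3 .
\end{equation}
The map $\psi(X)\mapsto\sqrt X\,\psi(X)$, with $X=e^{-2(x+t)}$, takes
$zJ_a(\sqrt X)$ to $\phi_t(x)$ and conjugates $\xi K^{\rm hard}_{(0,s)}$ to
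$H^2$. Hence $w(r)=\pm\tilde q(r^2)$. Integrating the first two identities in
\eqref{sysr} shows that $D$ is the right side of \eqref{qV}. It also has the
form \eqref{tV}, since $f\sim-\frac z2rJ_a(r)$.

To check \eqref{sV} we need the first integral
\begin{equation}\label{int}
v^2-a^2+(1-w^2)(a^2-2p+r^2w^2)=0 .
\end{equation}
By \eqref{sysr} the left side has derivative zero. For $a>0$ it tends to zero
with $r$, because Lemma \ref{L5} gives $p\to0$ and $w,v=O(r^a)$. The Neumann
series for $Q$ shows that it is analytic in $a$ on any compact subinterval of
$(-1,\infty)$, once $r$ is small. So \eqref{int} holds for all $a>-1$.

Define $\sigma$ from $f$ by \eqref{fV}, and put
$$
Y=2f'+r,\qquad k=4f+r^2-2rY+a^2-1,\qquad c=Y^2+1-a^2 .
$$
At $\zeta=2r$ we have $d\sigma/d\zeta=(Y+1-a)/4$, and the three terms of
\eqref{sV}, multiplied by $64$, are $4(rY')^2$, $-(2k+c)^2$ and $c^2-4Y^2$.
Thus \eqref{sV} says that $(rY')^2=Y^2+k(k+c)$. Now the first two identities
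in \eqref{sysr} give
$$
v=r(1-w^2)-w-Y,\qquad k=a^2-1-2p+r^2-2r(w+Y).
$$
With these, the third identity in \eqref{sysr} and the first integral
\eqref{int} become, respectively,
$$
rY'=Y-wk,\qquad w^2k-2wY=k+c .
$$
Squaring the first and using the second gives $(rY')^2=Y^2+k(k+c)$, as
required.
\end{proof}

We end by noting that the Painlev\'e evaluations of the hard edge gap
probability in \cite{Fo00,FW02}, which \cite{DF06} takes as known, now follow
from Propositions \ref{P1} and \ref{P3}.

\begin{cor}
For $a>-1$ and $s>0$,
$$
E_1^{\rm hard}\big(0;(0,s);\tfrac{a-1}2\big)=\tau_V^+(\sqrt s;a;1),
$$
where the right side may be evaluated by either \eqref{tV} or \eqref{qV}.
\end{cor}

\end{document}
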